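# Linear Eigenvalue Statistics of Random Band Matrices at the Cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the mesoscopic linear eigenvalue statistics of deformed Gaussian block band matrices at edges, cusps, small gaps and small local minima of the density of states. The theorem holds in every dimension. In dimension one, and in dimension two for complex matrices, it covers all scales on which a box with side the diffusion length contains polynomially many eigenvalues. We compute the variance and the bias. In dimension one they are given by a new family of functionals, which joins the known mean-field formulas to an extensive regime of Altshuler–Shklovskii type. This family persists at regular edges up to dimension three. From dimension two at a cusp, and from dimension four at a regular edge, the extensive variance has rank one to leading order and describes a random translation of the density.

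## 1 Introduction

Let $H$ be a Hermitian random matrix, and let $f(x)=g((x-E_0)/\eta_0)$ be a test function living on a small scale $\eta_0$ around an energy $E_0$. For mean-field ensembles, $\operatorname{Tr}f(H)$ has Gaussian fluctuations of order one, and their variance depends only on the shape of the density of states near $E_0$. This is known in the bulk [11] and at regular edges [1, 4]; see [9] for correlated matrices. Riabov [15] treated the remaining singularities of Wigner-type matrices, namely cusps, small gaps and small local minima. He found a one-parameter family of variance and bias functionals.

Spatial structure changes this picture. An energy resolution $\eta_0$ determines a diffusion length $\ell$, and regions further apart than $\ell$ should fluctuate independently. Altshuler and Shklovskii [2] predicted the resulting variance in the bulk. Erdős and Knowles [8] proved their formulas for $d$-dimensional band matrices of width $W$ on scales $\eta_0\gg W^{-d/3}$. Central limit theorems on the global scale were obtained in [3, 16].

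Less is known near singularities. Sodin [17] and Liu and Zou [14] computed mixed moments of band matrices on the microscopic scale at the edge of the semicircle law. Local laws are available in the bulk [7, 10, 22] and, for the semicircle law in $d\le2$, up to the edge [21]. We are not aware of a published mesoscopic central limit theorem for band matrices at any singularity, or of a result on their fluctuations at a cusp.

We study Wegner's orbital model [20] on a torus of side $L$, with $n$ orbitals per site and a diagonal deformation. Such deformations produce cusps [6]. Theorem 2.3 is a quantitative central limit theorem, and Theorem 2.4 identifies the limits. For example, at an exact cusp in $d=1$, with matrix size $N=nL$ and band width $n$, we obtain Gaussian fluctuations with

$$\operatorname{Var}\operatorname{Tr}f(H)\asymp1+\frac Nn\,\eta_0^{1/3},\qquad n^{\varepsilon}\max\{N^{-3/4},n^{-1}\}\le\eta_0\ll1 .$$

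The mean-field formula of [15] applies when the first term dominates. In the opposite regime, the logarithmic kernel in that formula is replaced by a square root. The dimension matters sooner at a cusp than at an edge: the critical dimension for the variance is two at a cusp and four at a regular edge.

The proof runs a matrix Brownian motion along the characteristics of the Dyson equation, as in [12, 18]. For band matrices this approach is due to Yau and Yin [22], who analyze a hierarchy of resolvent loops of all lengths. We close the argument with three quantities: the operator norms of the resolvent blocks, their traces, and the two-point function. Schatten norms of blocks are also used by Lai and Yang [13] in the two-dimensional bulk.

The main difficulty is that a characteristic ending near a cusp spends most of its time inside a spectral gap. There the Ward identity gives poor bounds, and the loss grows with $\ell$. We therefore control the resolvent on a shrinking complex neighborhood of the characteristic, which includes real points. The Cauchy estimate then replaces the Ward identity, and a matrix martingale inequality makes the bound on the operator norm self-improving. The cancellation specific to a cusp enters only through the size of this neighborhood. Shrinking domains are borrowed from the proof of the Cauchy–Kovalevskaya theorem, and families of characteristics were used at the edge in [21]. Gaussianity follows from a martingale representation, as in [1, 12]. The variance is expressed through a log-determinant of the stability operator, as in [15].

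Section 2 states the results, and Section 3 sets up the flow. Section 4 derives the central limit theorem from a local law, which is proved in Section 5. Sections 6 and 7 compute the variance and the bias.

## 2 Main Result

**Definition 2.1 (Deformed block band matrices).** Fix $d\ge1$, $\beta\in\{1,2\}$ and $\mathfrak d\in(0,1/(4d)]$. Let $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ with $1\le L\le n^C$, and let $S=1+\mathfrak d\Delta$, where $\Delta$ is the lattice Laplacian on $\mathbb T$. On $\mathbb C^{\mathbb T}\otimes\mathbb C^n$, of dimension $N=nL^d$, put

$$H=1\otimes A+W.$$

Here $A$ is a real diagonal $n\times n$ matrix with $\|A\|\le C$. The matrix $W$ is centered Gaussian, real symmetric for $\beta=1$ and Hermitian for $\beta=2$. For indices $x$ and $y$ in the blocks $a$ and $b$,

$$\mathbb E\,W_{xy}W_{x'y'}=n^{-1}S_{ab}\big(\delta_{xy'}\delta_{yx'}+(\tfrac2\beta-1)\delta_{xx'}\delta_{yy'}\big).$$

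Let $\nu$ be the empirical spectral measure of $A$, and define

$$m(w)=\int\frac{\nu(d\lambda)}{\lambda-w},\qquad q(w,w')=\int\frac{\nu(d\lambda)}{(\lambda-w)(\lambda-w')},\qquad z_t(w)=w-tm(w).$$

We use the following facts from [5]. For non-real $z$, the equation $z_1(w)=z$ has a unique solution $w(z)$ in the same half-plane. This solution is analytic and has continuous boundary values $w_x=w(x+i0)$. The function $m(w(z))$ is the Stieltjes transform of the self-consistent density $\rho(x)=\pi^{-1}\operatorname{Im}w_x$.

**Definition 2.2 (Singular windows).** Let $w_0\in\mathbb R$ and $r,\tau>0$ depend on $n$, with $\operatorname{dist}(w_0,\operatorname{spec}A)\ge c$ and $r,\tau\to0$. Put $E_0=z_1(w_0)$ and $\eta_0=r\tau$. We call $(E_0,\eta_0)$ a *singular window* if

$$P_n(\xi):=\frac{z_1(w_0+r\xi)-E_0}{\eta_0}\longrightarrow P(\xi)$$

locally uniformly, where $P(\xi)=\pm\xi^2$ (an *edge*) or $P(\xi)=3\kappa\xi-\xi^3$ with $\kappa\in\mathbb R$ (a *cusp-like* window). An edge is *regular* if $|m''(w_0)|\ge c$.

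The cases $\kappa>0$, $\kappa=0$ and $\kappa<0$ describe a gap of size comparable to $\eta_0$, a cusp, and a local minimum. All three occur for $\nu=\frac12(\delta_a+\delta_{-a})$ with $a^2=1+3\kappa\tau$, $w_0=0$ and $r=\sqrt\tau$. Set

$$\varphi=\int\frac{\nu(d\lambda)}{(\lambda-w_0)^3},\qquad\psi=\int\frac{\nu(d\lambda)}{(\lambda-w_0)^4}.$$

The first three derivatives of $P_n$ at zero show that $m'(w_0)\to1$, that $\psi\asymp1$, and that

$$r(|\varphi|+r)\lesssim\tau;\qquad r^2\asymp\tau\ \text{ if cusp-like};\qquad r\asymp\tau\ \text{ at a regular edge}.\tag{2.1}$$

The diffusion length, the volume of a diffusion box, and the effective number of such boxes are

$$\ell=\sqrt{\mathfrak d/\tau},\qquad v=\min\{L,\ell\}^d,\qquad\mathcal N=(1+L/\ell)^d.$$

The density in the window is of order $r$. Thus $nvr\eta_0$ is the order of the number of eigenvalues in the window per diffusion box.

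For $g\in C_c^\infty(\mathbb R)$ and $f(x)=g((x-E_0)/\eta_0)$, define

$$c_k=\frac1{2\pi^2}\iint f'(x)f'(y)\operatorname{Re}\big[q(w_x,\bar w_y)^k-q(w_x,w_y)^k\big]dx\,dy,$$

$$b_k=-\frac1{2\pi}\int f'(x)\operatorname{Im}\big[q(w_x,w_x)^k\big]dx,$$

$$V(f)=\sum_{k\ge1}\frac{\operatorname{Tr}S^k}{k}\,c_k,\qquad\operatorname{Bias}(f)=\sum_{k\ge1}\frac{\operatorname{Tr}S^k}k\,b_k .$$

**Theorem 2.3 (Central limit theorem).** There is $C_0=C_0(d)$ with the following property. Let $(E_0,\eta_0)$ be a singular window such that, for a fixed $\varepsilon>0$,

$$nvr\eta_0\ge n^\varepsilon\,\tau^{-C_0(d-\beta)_+}.\tag{2.2}$$

Then there is $c>0$ such that, for all large $n$,

$$\mathcal W_2\Big(\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H),\ \mathrm N\big(0,\tfrac2\beta V(f)\big)\Big)\le n^{-c}\sqrt{\mathcal N},$$

$$\Big|\mathbb E\operatorname{Tr}f(H)-N\int f\rho-(\tfrac2\beta-1)\operatorname{Bias}(f)\Big|\le n^{-c}\mathcal N .$$

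Here $\mathcal W_2$ is the quadratic Wasserstein distance and $\mathrm N$ denotes the normal law.

For $d\le\beta$, condition (2.2) says that $\eta_0$ exceeds, by a small power of $n$, the scale

$$\max\{N^{-3/4},n^{-3/(4-d)}\}\ \text{ at a cusp},\qquad\max\{N^{-2/3},n^{-4/(6-d)}\}\ \text{ at a regular edge}.$$

For $d>\beta$ it holds whenever $\eta_0\ge n^{-c(d)}$.

We now describe the limits. For real $x$, let $\xi_x$ be the root of $P(\xi)=x$ with $\operatorname{Im}\xi>0$ if there is one, and otherwise the real root with $P'(\xi)\ge0$. Put

$$\mu(\xi,\xi')=\frac{P(\xi)-P(\xi')}{\xi-\xi'},\qquad\mu_+=\mu(\xi_x,\xi_y),\qquad\mu_-=\mu(\xi_x,\bar\xi_y),$$

$$Q_t(g)=\frac1{2\pi^2}\iint g'(x)g'(y)\operatorname{Re}\big[e^{-t\mu_-}-e^{-t\mu_+}\big]dx\,dy.$$

Let $J_0(t)=1$, $J_\infty(t)=(4\pi t)^{-1/2}$, and $J_u(t)=(1+u)^{-1}\sum_{j\in\mathbb Z}e^{-t(2\pi j/u)^2}$ for $0<u<\infty$.

**Theorem 2.4 (Limiting functionals).** Consider a singular window with $L/\ell\to u\in[0,\infty]$.

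(i) **Below the critical dimension.** Suppose that $d=1$, or that the window is a regular edge and $d\le3$. Then

$$\frac{V(f)}{\mathcal N}\to\operatorname{Var}_{d,u}(g):=\int_0^\infty J_u(t)^dQ_t(g)\frac{dt}t .$$

The limit is positive unless $g'$ vanishes on $\{x:\operatorname{Im}\xi_x>0\}$. For $d=1$ it equals $\frac1{2\pi^2}\iint g'(x)g'(y)\mathcal K_u(x,y)\,dx\,dy$, where

$$\mathcal K_0=\log\Big|\frac{\mu_+}{\mu_-}\Big|,\qquad\mathcal K_u=\frac2{1+u}\log\bigg|\frac{\sinh(u\sqrt{\mu_+}/2)}{\sinh(u\sqrt{\mu_-}/2)}\bigg|,\qquad\mathcal K_\infty=\operatorname{Re}\big(\sqrt{\mu_+}-\sqrt{\mu_-}\big).$$

(ii) **At and above the critical dimension.** Suppose that $u>0$, and that either the window is cusp-like and $d\ge2$, or it is a regular edge and $d\ge4$. Put $\chi=\sum_{1\le k\le1/\tau}(S^k)_{00}\big(\psi+(k-1)\varphi^2\big)$. Then $\mathcal N=o(L^dr^2\chi)$ and

$$\frac{V(f)}{L^dr^2\chi}\to\Big(\frac1\pi\int g'(x)\operatorname{Im}\xi_x\,dx\Big)^2.$$

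We have $\chi\asymp\log(1/\tau)$ in the critical dimensions two and four, respectively, and $\chi\asymp1$ above them.

(iii) **Bias.** For $d=1$,

$$\frac{\operatorname{Bias}(f)}{\mathcal N}\to-\frac1{2\pi}\int_0^\infty J_u(t)\int g'(x)\operatorname{Im}e^{-tP'(\xi_x)}\,dx\,\frac{dt}t .$$

Under (2.2), the two theorems together give convergence in law and convergence of the variance. The normalization is $\sqrt{\mathcal N}$ in case (i) and $(L^dr^2\chi)^{1/2}$ in case (ii).

**Remark 2.5 (Interpretation).** For $L=1$ the model is a deformed GOE or GUE, and $2\operatorname{Var}_{1,0}$ is the functional of [15] in a different parametrization. In case (ii) the limit is the square of a multiple of $\int f'\rho$. It is therefore the variance produced by a random translation of $\rho$.

**Remark 2.6 (Scope).** Unlike [15], we assume Gaussian entries and smooth test functions. For $d>\beta$ we do not expect the range (2.2) to be optimal. For $d\le\beta$ it reaches the scale of one eigenvalue per diffusion box, up to $n^\varepsilon$, and we make no claim below that scale.

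## 3 Notations and Preliminaries

### 3.1 Notations

Let $\Pi_a$ be the projection onto the block $a$. For an $N\times N$ matrix $Z$ we write $Z_{ab}=\Pi_aZ\Pi_b$ and $\langle Z\rangle=n^{-1}\operatorname{Tr}Z$. The operator norm is $\|Z\|$, and the unnormalized Hilbert–Schmidt norm is $\|Z\|_2$. For a matrix $M$ indexed by $\mathbb T$, $|M|$ is the entrywise absolute value. The periodic graph distance is $|a-b|$.

An event has *very high probability* if its complement has probability $O(n^{-C})$ for every $C$. We first fix a small $\theta>0$ and then a large integer $p$. A term is *negligible* if it is $O(n^{C-c\theta p})$ with $C,c>0$ independent of $p$. By (2.2), all our scales lie between $n^{-C}$ and $n^C$, so negligible terms may be dropped.

We need the following standard matrix martingale bound; compare [19].

**Lemma 3.1.** Let $\mathcal M$ be a continuous martingale of matrices of size at most $N$, started at zero. Suppose that $\|d\mathcal M\,d\mathcal M^*\|$ and $\|d\mathcal M^*d\mathcal M\|$ are at most $\sigma_s^2ds$, with $\sigma$ deterministic. Then $\|\mathcal M_t\|\le(\log n)(\int_0^t\sigma_s^2ds)^{1/2}$ with very high probability.

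*Proof.* Pass to the Hermitian dilation of $\mathcal M$. For Hermitian $Y,Z$ and $0\le s\le1$, we have $\operatorname{Tr}(e^{sY}Ze^{(1-s)Y}Z)\le\operatorname{Tr}(e^YZ^2)$. Itô's formula then gives $\mathbb E\operatorname{Tr}e^{\lambda\mathcal M_t}\le2N\exp(\frac{\lambda^2}2\int_0^t\sigma_s^2ds)$. Apply Markov's inequality. ∎

### 3.2 The subordination function

We will often use the identity

$$z_t(w)-z_t(w')=(w-w')\big(1-tq(w,w')\big).\tag{3.1}$$

If $\mu_n$ is the divided difference of $P_n$, it gives

$$q(w_0+r\xi,w_0+r\xi')=1-\tau\mu_n(\xi,\xi'),\qquad\mu_n\to\mu\ \text{ locally uniformly}.\tag{3.2}$$

**Lemma 3.2.** Fix $R$. For $z=E_0+\eta_0\zeta$ with $|\zeta|\le R$ and $\operatorname{Im}\zeta>0$, the quantity $\xi^{(n)}(\zeta)=(w(z)-w_0)/r$ is bounded, and

$$1-q\big(w(z),\overline{w(z)}\big)\gtrsim\tau\operatorname{Im}\zeta.\tag{3.3}$$

Moreover, $\xi^{(n)}(x+i0)\to\xi_x$ for real $x$.

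*Proof.* For $\operatorname{Im}\zeta>0$, the polynomial $P-\zeta$ has no real root. Looking at large $\zeta$, we see that it has exactly one root in the upper half-plane.

Take a large upper half-disc. For large $n$, the function $P_n-\zeta$ has no zero on its boundary for any admissible $\zeta$. The number of zeros inside is thus independent of $\zeta$, and it equals one by Hurwitz's theorem. By uniqueness of $w(z)$, this zero is $\xi^{(n)}(\zeta)$.

By (3.1), $1-q(w,\bar w)=\operatorname{Im}z/\operatorname{Im}w$, which gives (3.3). Every limit point $\xi$ of $\xi^{(n)}(x+i0)$ satisfies $P(\xi)=x$, $\operatorname{Im}\xi\ge0$ and $\mu(\xi,\bar\xi)\ge0$. These conditions characterize $\xi_x$. ∎

### 3.3 Shrinking domains

Choose $R$ with $\operatorname{supp}g\subset(-R,R)$, and set

$$\Omega=\{E_0+\eta_0(x+iy):|x|\le R,\ n^{-\theta}\le|y|\le1\}.$$

For $t\in[0,1]$ define

$$\tau_t=1-t+n^{-2\theta}\tau,\qquad r_t=n^{-2\theta}r\sqrt{\tau_t/\tau},\qquad\mathcal D_t=\{w:\operatorname{dist}(w,w(\Omega))\le r_t\}.$$

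The compact sets $\mathcal D_t$ decrease in $t$ and are invariant under conjugation. They lie in a small neighborhood of $w_0$. Our control parameters are

$$v_t=\min\{L,\tau_t^{-1/2}\}^d,\qquad B_t=\frac1{\tau_tv_t},\qquad\delta_t=\frac{B_t}{nr_t^2},\qquad\Gamma=n^\theta\tau_1^{-(d-\beta)_+/2}.$$

We write $X\preceq Y$ if $X\le\Gamma^CY$ for large $n$, where $C$ depends only on $d$. This absorbs logarithms and constants depending on $\theta$ and $p$.

Since $B_t=\max\{\tau_t^{d/2-1},(\tau_tL^d)^{-1}\}$, we have for $s\le t$

$$1\preceq B_t,\qquad B_s\preceq B_t,\qquad\delta_s\tau_s\preceq\delta_t\tau_t,\qquad\text{and, if }\beta=1,\quad B_s\sqrt{\tau_s}\preceq B_t\sqrt{\tau_t}.\tag{3.4}$$

Also $\delta_1\le n^{8\theta}/(nvr\eta_0)$. Given any $C_*=C_*(d)$, we may therefore choose $C_0$ large and $\theta$ small so that (2.2) implies

$$\Gamma^{C_*}\delta_t\le n^{-\varepsilon/2},\qquad0\le t\le1.\tag{3.5}$$

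The value of $C_*$ will be taken larger than a fixed multiple of every exponent appearing below.

**Lemma 3.3.** For $w,w'\in\mathcal D_t$, the number $q=q(w,w')$ satisfies $|q|\le2$ and $t|q|\le1-\tau_t/4$. The matrix $K_t=q(1-tqS)^{-1}$ satisfies

$$|(K_t)_{ab}|\preceq B_te^{-c|a-b|\sqrt{\tau_t}},\qquad\sum_b|(K_t)_{ab}|\lesssim\tau_t^{-1}.\tag{3.6}$$

*Proof.* The function $\Theta(w)=1/q(w,\bar w)$ has bounded second derivatives near $w_0$. On $w(\Omega)$, (3.3) gives $\Theta\ge1+\tau_1$, and (3.2) gives $|\nabla\Theta|\lesssim\tau/r$. By (2.1),

$$(\tau/r)r_t+r_t^2\lesssim n^{-\theta}\tau_t.$$

Hence $\Theta\ge t+\tau_t/2$ on $\mathcal D_t$. The Cauchy–Schwarz inequality yields $|q|\le(t+\tau_t/2)^{-1}$, which proves the bounds on $q$.

It follows that $|K_t|\le2\sum_{k\ge0}(1-\tau_t/4)^kS^k$ entrywise. Now sum the standard heat kernel bound

$$(S^k)_{ab}\lesssim\big((k+1)^{-d/2}+L^{-d}\big)e^{-c|a-b|^2/(k+1)}.\qquad∎$$

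### 3.4 The flow

Let $W_t$ be the matrix Brownian motion with $W_1=W$. Put $H_t=1\otimes A+W_t$ and

$$G=G_t(w)=(H_t-z_t(w))^{-1},\qquad G'=G_t(w'),$$

$$\mathfrak g_a=\langle G_{aa}\rangle-m(w),\qquad T_{ab}=\langle G_{ab}G'_{ba}\rangle,\qquad D=T-K_t.$$

Both $\mathfrak g$ and $D$ vanish at $t=0$. The Itô product is $dW\,Z\,dW=\mathcal S[Z]\,dt$, where

$$\mathcal S[Z]=\sum_{a,b}S_{ab}\Big(\langle Z_{bb}\rangle\Pi_a+(\tfrac2\beta-1)n^{-1}(Z^{\mathsf T})_{ab}\Big).$$

The quadratic variation of $\langle Z\,dW\rangle$ has rate at most

$$2n^{-3}\sum_{c,e}S_{ce}\|Z_{ec}\|_2^2.\tag{3.7}$$

Recall that $G^{\mathsf T}=G$ when $\beta=1$, and note that $\partial_tK_t=K_tSK_t$. With $X=\mathcal S[G]-m(w)$, Itô's formula gives

$$dG=-G\,dW\,G+GXG\,dt,\tag{3.8}$$

$$d\mathfrak g=(K_tS\mathfrak g+DS\mathfrak g+\mathfrak b)\,dt+d\mathcal M^{\mathfrak g},\tag{3.9}$$

$$dD=(K_tSD+DSK_t+F)\,dt+d\mathcal M^D.\tag{3.10}$$

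In (3.9) we take $w'=w$. The terms appearing here are

$$d\mathcal M^{\mathfrak g}_a=-\langle G\Pi_aG\,dW\rangle,\qquad\mathfrak b_a=(\tfrac2\beta-1)n^{-1}\sum_{c,e}S_{ce}\langle G_{ac}G_{ce}G_{ea}\rangle,$$

$$d\mathcal M^D_{ab}=-\langle G\,G'_{ba}\,G\,dW\rangle-\langle G'\,G_{ab}\,G'\,dW\rangle,$$

$$\begin{aligned}F_{ab}={}&(DSD)_{ab}+\langle(GXG)_{ab}G'_{ba}\rangle+\langle G_{ab}(G'X'G')_{ba}\rangle\\&+(\tfrac2\beta-1)n^{-1}\sum_{c,e}S_{ce}\langle G_{ac}G'_{cb}G_{be}G'_{ea}\rangle.\end{aligned}$$

The propagator from time $s$ to time $t$ is

$$U_s=(1-sqS)(1-tqS)^{-1}=1+(t-s)SK_t.$$

Duhamel's formula therefore reads

$$\mathfrak g_t=\int_0^tU_s\big((DS\mathfrak g+\mathfrak b)\,ds+d\mathcal M^{\mathfrak g}\big),\qquad D_t=\int_0^tU_s\big(F\,ds+d\mathcal M^D\big)U_s.\tag{3.11}$$

By (3.6),

$$|U_s-1|_{ab}\preceq\tau_sB_te^{-c|a-b|\sqrt{\tau_t}},\qquad\sum_b|U_s|_{ab}\lesssim\tau_s/\tau_t.\tag{3.12}$$

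## 4 Proof of the Main Result

Let $\tilde f(E_0+\eta_0(x+iy))$ be the sum $\sum_{j\le p}g^{(j)}(x)(iy)^j/j!$, multiplied by a smooth even cutoff in $y$ that equals one near zero and is supported in $[-1,1]$. Then $|\bar\partial\tilde f|\lesssim|y|^p/\eta_0$. Define

$$I[\phi]=\frac1\pi\int_\Omega\bar\partial\tilde f(z)\,\phi(z)\,d^2z,\qquad\mathcal L(z,z')=\sum_{k\ge1}\frac{\operatorname{Tr}S^k}k\,q\big(w(z),w(z')\big)^k.$$

Thus $\mathcal L=-\log\det(1-qS)=\int_0^1\operatorname{Tr}(SK_s)\,ds$, and $|I[\phi]|\lesssim\eta_0\sup_\Omega|\phi|$. Put

$$\widetilde V=(I\otimes I)[\partial_z\partial_{z'}\mathcal L],\qquad\widetilde b=I\big[\partial_z\mathcal L(z,z')|_{z'=z}\big].$$

Theorem 2.3 follows from two propositions.

**Proposition 4.1.** Up to a negligible error,

$$\operatorname{Tr}f(H)-N\int f\rho=\mathcal M_1+(\tfrac2\beta-1)\widetilde b+\mathcal R.$$

Here $\mathcal M$ is a real continuous martingale started at zero, and

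$$\mathbb E\big|[\mathcal M]_1-\tfrac2\beta\widetilde V\big|\preceq\delta_1\mathcal N,\qquad|\mathbb E\mathcal R|\preceq\delta_1\mathcal N,\qquad\operatorname{Var}\mathcal R\preceq\delta_1^2\mathcal N.$$

**Proposition 4.2.** The series for $V(f)$ and $\operatorname{Bias}(f)$ converge absolutely, and $c_k\ge0$. The differences $\widetilde V-V(f)$ and $\widetilde b-\operatorname{Bias}(f)$ are negligible.

*Proof of Theorem 2.3.* By the Dambis–Dubins–Schwarz theorem, $\mathcal M_1=\mathcal B_{[\mathcal M]_1}$ for a Brownian motion $\mathcal B$. For the deterministic time $\sigma=\frac2\beta V(f)$,

$$\mathbb E(\mathcal M_1-\mathcal B_\sigma)^2=\mathbb E\big|[\mathcal M]_1-\sigma\big|\preceq\delta_1\mathcal N.$$

Both claims now follow from the bounds on $\mathcal R$ and from (3.5). ∎

Proposition 4.2 is proved in Sections 6 and 7.

### 4.1 Martingale method. Proof of Proposition 4.1

The input is the following local law, proved in Section 5. Let $\omega_t(a)=(1+|a|\sqrt{\tau_t})^{-p}$.

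**Theorem 4.3 (Local law).** There are constants $C_1,C_2,C_3$, depending only on $d$, such that the following holds with very high probability. For all $t\in[0,1]$, $w,w'\in\mathcal D_t$ and $a,b\in\mathbb T$, the resolvents exist and

$$\|G_{ab}\|\le\Gamma^{C_1}\frac{B_t}{r_t},\qquad|\mathfrak g_a|\le\Gamma^{C_2}\delta_tr_t,\qquad|D_{ab}|\le B_t\min\{\Gamma^{C_3}\delta_t,\ \omega_t(a-b)\}.\tag{4.1}$$

As shown in Section 5.1, these bounds imply $\sum_a|D_{ab}|\preceq\delta_t/\tau_t$. They also imply that $G_{ab}$ is negligible for $|a-b|\gtrsim n^\theta\tau_t^{-1/2}$.

**The decomposition.** For $z,z'\in\Omega$, take $w=w(z)$ and $w'=w(z')$, and regard all quantities as functions of $z,z'$. Since $|\operatorname{Im}z_s(w)|\ge|\operatorname{Im}z|$, they obey deterministic polynomial bounds. Events of very small probability thus do not affect the moments below.

By the Helffer–Sjöstrand formula, $\operatorname{Tr}f(H)-N\int f\rho$ equals $I[n\sum_a\mathfrak g_a]$ at time one, up to a negligible error.

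For $w'=w$ and $t=1$, the columns of $U_s$ sum to

$$\frac{1-sq}{1-q}=\frac{dz_s}{dz}=O(\tau_s/\tau_1).$$

Moreover $\frac{dz_s}{dz}G_s^2=\partial_zG_s$. Summing the first formula in (3.11) over the sites, we get

$$n\sum_a\mathfrak g_a=-\int_0^1\operatorname{Tr}(\partial_zG_s\,dW_s)+(\tfrac2\beta-1)\partial_z\mathcal L|_{z'=z}+\int_0^1\sum_bZ_{s,b}\,ds,$$

where

$$Z_{s,b}=n\frac{dz_s}{dz}\Big(\sum_aD_{ab}\Big)(S\mathfrak g)_b+(\tfrac2\beta-1)\partial_z(SD)_{bb}\Big|_{z'=z}.$$

Applying $I$ to the three terms defines $\mathcal M$, the bias term and $\mathcal R$.

**The quadratic variation.** The matrix $\Phi_s=I[\partial_zG_s]$ is Hermitian, and it is real if $\beta=1$. Hence

$$[\mathcal M]_1=\frac2\beta\int_0^1\sum_{a,b}S_{ab}\langle(\Phi_s)_{ab}(\Phi_s)_{ba}\rangle\,ds=\frac2\beta\int_0^1(I\otimes I)\big[\partial_z\partial_{z'}\operatorname{Tr}(ST_s)\big]ds.$$

Replacing $T_s$ by $K_s$ gives $\frac2\beta\widetilde V$. The disc of radius $r_s$ around $w(z)$ lies in $\mathcal D_s$, and $|dw/dz|\lesssim1/\tau_1$. By the Cauchy estimate, each derivative of $D$ therefore costs a factor $1/(r_s\tau_1)$.

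We use (3.4) together with $\eta_0\preceq r_1\tau_1$ and $L^d/v_1\lesssim\mathcal N$. The error of the replacement is, with very high probability,

$$\preceq\frac{L^d\eta_0^2}{\tau_1^2}\int_0^1\frac{\delta_sB_s}{r_s^2}\,ds\preceq L^d\delta_1B_1\tau_1\lesssim\delta_1\mathcal N.$$

**The remainder.** The same estimates give, with very high probability,

$$|Z_{s,b}|\preceq\zeta_s:=\frac{\delta_sB_s}{r_s\tau_1},\qquad\text{and}\qquad\eta_0\int_0^1\zeta_s\,ds\preceq\frac{\delta_1}{v_1}.\tag{4.2}$$

This proves the bound on $\mathbb E\mathcal R$.

For the variance, fix $s$ and $b$, and let $\varrho=n^\theta\tau_1^{-1/2}$. Obtain $\widehat H_s$ from $H_s$ by resampling every block that does not have both endpoints within distance $\varrho$ of $b$. The two matrices have the same law, and

$$G-\widehat G=G(\widehat H_s-H_s)\widehat G.$$

The difference $\widehat H_s-H_s$ is supported at distance at least $\varrho-1$ from $b$. By the decay of $G$ and $\widehat G$, the matrices $\Pi_c(G-\widehat G)$ and $(G-\widehat G)\Pi_c$ are negligible for $|c-b|\le1$, with very high probability.

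The variable $Z_{s,b}$ is a polynomial in traces of products of the matrices $\Pi_cG$ and $G\Pi_c$ with $|c-b|\le1$. For instance, $\sum_aT_{ab}=\langle\Pi_bG\cdot G\Pi_b\rangle$. So $Z_{s,b}$ differs negligibly in $L^2$ from its conditional expectation given the blocks that were not resampled.

These conditional expectations are independent for sites more than $2\varrho$ apart. A ball of radius $2\varrho$ contains $\preceq v_1$ sites, so

$$\operatorname{Var}\sum_bZ_{s,b}\preceq L^dv_1\zeta_s^2.$$

Minkowski's inequality and (4.2) give $\operatorname{Var}\mathcal R\preceq\delta_1^2L^d/v_1$. This proves Proposition 4.1. ∎

## 5 Two-Point Function Local Law

We prove Theorem 4.3. The constants are chosen in the order $C_1,C_2,C_3,C_*$. We write $\preceq_j$ when the power of $\Gamma$ may depend on $d$ and on $C_1,\dots,C_j$. Thus $\preceq_0$ allows dependence on $d$ only. Quantities without a time index are evaluated at time $s$.

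### 5.1 Stopping time and a priori bounds

Let $t_*$ be the infimum of the times $t$ at which (4.1) fails for some $w,w'\in\mathcal D_t$, and set $t_*=1$ if there is no such time. Non-existence of a resolvent counts as a failure. The bounds hold strictly at time zero. By continuity they hold on $[0,t_*]$.

It suffices to prove the following claim.

> For each fixed $t$ and $w,w'\in\mathcal D_t$, with very high probability either $t>t_*$, or (4.1) holds with an additional factor $1/4$.

Indeed, up to time $t_*$ the resolvents are bounded by $n^C$, and all right-hand sides in (4.1) are at least $n^{-C(p)}$. Take a union bound over a polynomially fine grid, and use the modulus of continuity of $W_t$. This gives (4.1) with a factor $1/2$ for all $t\le t_*$ and all $w,w'\in\mathcal D_t$. The domains are compact and decreasing, so continuity forces $t_*=1$.

Fix $t,w,w'$ from now on, and stop all martingales at $t_*$. Let $s\le t\wedge t_*$. Since $G(\bar w)=G(w)^*$, we have $T_{ab}(w,\bar w)=n^{-1}\|G_{ab}\|_2^2$. By (3.6) and (4.1),

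$$\|G_{ab}\|_2^2\preceq_0nB_s\,\omega_s(a-b),\qquad\sum_b\|G_{ab}\|_2^2\preceq_0n/\tau_s.\tag{5.1}$$

The weight $\omega_s$ is negligible at distances $\gtrsim n^\theta\tau_s^{-1/2}$, and there are $\preceq_0v_s$ sites at smaller distances. Hence

$$\sum_b\|G_{ab}\|\preceq_1\frac1{r_s\tau_s},\qquad\|\Pi_aG\|^2\le\sum_b\|G_{ab}\|^2\preceq_1\frac{B_s}{r_s^2\tau_s},\qquad\sum_b|D_{ab}|\preceq_3\frac{\delta_s}{\tau_s}.\tag{5.2}$$

The same bounds hold for columns. Finally, $X_{ce}=0$ unless $|c-e|\le1$, and

$$\|X\|\le\max_a|\mathfrak g_a|+n^{-1}\max_{a,b}\|G_{ab}\|\preceq_2\delta_sr_s.\tag{5.3}$$

### 5.2 The operator norm

The next lemma is the only place where the shrinking of the domains is used. Its bound is linear in $\Gamma^{C_1}$, whereas the corresponding bound in (5.2) is quadratic.

**Lemma 5.1.** For $s<t$, $s\le t_*$ and $w\in\mathcal D_t$,

$$\|\Pi_aG\|^2+\|G\Pi_a\|^2\lesssim\Gamma^{C_1}\frac{B_s}{r_s^2(t-s)}.$$

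*Proof.* The closed disc around $w$ of radius $r_s-r_t\ge r_s(t-s)/(2\tau_s)$ lies in $\mathcal D_s$. By (3.1) and Lemma 3.3, its boundary is mapped by $z_s$ to distance at least

$$h=r_s(t-s)/8$$

from $z:=z_s(w)$. By Rouché's theorem, $z_s(\mathcal D_s)$ contains the open disc of radius $h$ around $z$.

On this disc the function $Y(\zeta)=\Pi_a(H_s-\zeta)^{-1}\Pi_a$ is analytic and bounded by $\Gamma^{C_1}B_s/r_s$. Both $\Pi_aGG^*\Pi_a$ and $\Pi_aG^*G\Pi_a$ equal

$$\frac{Y(z)-Y(\bar z)}{z-\bar z},$$

which is read as $Y'(z)$ for real $z$. If $|\operatorname{Im}z|\ge h/4$, we bound the numerator directly, using $Y(\bar z)=Y(z)^*$. Otherwise the segment $[z,\bar z]$ lies within $h/2$ of $z$, and we apply the Cauchy estimate to $Y'$. ∎

The martingale part of $G_{ab}$ in (3.8) satisfies

$$d\mathcal M\,d\mathcal M^*=\Pi_aG\,\mathcal S[G\Pi_bG^*]\,G^*\Pi_a\,ds.$$

By (5.1),

$$\|\mathcal S[G\Pi_bG^*]\|\le2n^{-1}\max_c\|G_{cb}\|_2^2\preceq_0B_s.$$

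The product $d\mathcal M^*d\mathcal M$ is treated in the same way. We use Lemma 5.1 for $t-s\ge n^{-C}$, with $C$ large, and (5.2) on the remaining interval. Lemma 3.1 then applies with

$$\int_0^t\sigma_s^2\,ds\preceq_0\Gamma^{C_1}B_t^2/r_t^2.$$

By (5.2) and (5.3), the drift satisfies $\|(GXG)_{ab}\|\preceq_2\delta_sB_s/(r_s\tau_s)$. Its integral is $\preceq_2\delta_tB_t/r_t$. Also $\|G_0\|\lesssim1\preceq_0B_t/r_t$. Altogether,

$$\|(G_t)_{ab}\|\le\Big(\Gamma^{C(d)+C_1/2}+\Gamma^{C(d,C_1,C_2)}\delta_t\Big)\frac{B_t}{r_t}.$$

For large $C_1$, this and (3.5) give the first bound of the claim.

### 5.3 The trace of one resolvent

We estimate the first formula in (3.11), using (3.4) and (3.12) throughout.

The nonlinear term satisfies $\max_a|(DS\mathfrak g)_a|\preceq_3\delta_s^2r_s/\tau_s$. Its contribution is

$$\preceq_3\frac1{\tau_t}\int_0^t\delta_s^2r_s\,ds\preceq_3\delta_t^2r_t.$$

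The term $\mathfrak b$ is present only for $\beta=1$. Bound its middle factor in operator norm and the other two by (5.1). This gives $|\mathfrak b_a|\preceq_1\delta_sr_s/\tau_s$. The last relation in (3.4) says that $\delta_sr_s\tau_s\preceq_0\delta_tr_t\tau_t$. So $\mathfrak b$ contributes $\preceq_1\delta_tr_t$.

For the martingale, write $U_s=1+(U_s-1)$. By (3.7), the identity part has quadratic variation rate

$$\lesssim n^{-3}\max_e\|G_{ea}\|^2\sum_c\|G_{ac}\|_2^2\preceq_1\frac{\delta_s^2r_s^2}{\tau_s}.$$

For the other part, put $\Upsilon=\sum_c(U_s-1)_{ac}\Pi_c$. By (3.12), $\sum_c|U_s-1|_{ac}^2\preceq_0\tau_s^2B_t/\tau_t$. The rate is therefore

$$\lesssim n^{-3}\max_e\|\Pi_eG\|^2\,\|\Upsilon G\|_2^2\preceq_1n^{-3}\cdot\frac{B_s}{r_s^2\tau_s}\cdot\frac n{\tau_s}\cdot\frac{\tau_s^2B_t}{\tau_t}=\frac{\delta_sB_t}{n\tau_t}.$$

Both rates integrate to $\preceq_1\delta_tB_t/n=\delta_t^2r_t^2$. Lemma 3.1 and (3.5) now give $|\mathfrak g_a|\preceq_1\delta_tr_t$. For large $C_2$ this is the second bound of the claim.

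### 5.4 The two-point function

Define the profile

$$(\Lambda_s)_{ab}=B_s\min\big\{\delta_s,\ \sqrt{\delta_s}\,\omega_s(a-b)\big\}.$$

**Lemma 5.2.** We have $|F_{ab}|\preceq_2(\Lambda_s)_{ab}/\tau_s$. The quadratic variation rate of $\mathcal M^D_{ab}$ is $\preceq_2(\Lambda_s)_{ab}^2/\tau_s$.

*Proof.* Write $\omega=\omega_s(a-b)$. Every term contains a sum over sites $c,e$ with $|c-e|\le1$. For each such pair, one of $|a-c|$ and $|e-b|$ is at least $(|a-b|-1)/2$. We call that side *long*; its weight is $\lesssim\omega$.

In $(DSD)_{ab}$, bound the long factor by (4.1) and sum the other factor by (5.2). This gives

$$|(DSD)_{ab}|\preceq_3\frac{\delta_sB_s}{\tau_s}\min\{\delta_s,\omega\}\le\sqrt{\delta_s}\,\frac{(\Lambda_s)_{ab}}{\tau_s}.$$

By (3.5), the factor $\sqrt{\delta_s}$ absorbs the power of $\Gamma$.

In $\sum_{c,e}\langle G_{ac}X_{ce}G_{eb}G'_{ba}\rangle$, estimate the long factor and $G'_{ba}$ in Hilbert–Schmidt norm, and the other two factors in operator norm. By (5.1)–(5.3), the sum is

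$$\preceq_2B_s\omega\cdot\delta_sr_s\cdot\frac1{r_s\tau_s}=\frac{\delta_sB_s\omega}{\tau_s}.$$

The term with $X'$ is symmetric. In the last term of $F$ there are two factors on each side. Estimate the two long ones in Hilbert–Schmidt norm and the other two in operator norm. The result is

$$\preceq_1n^{-1}B_s\omega\cdot\frac{B_s}{r_s^2\tau_s}=\frac{\delta_sB_s\omega}{\tau_s}.$$

Since $\delta_sB_s\omega\le(\Lambda_s)_{ab}$, the bound on $F$ follows.

By (3.7), the quadratic variation rate is controlled by

$$n^{-3}\sum_{c,e}S_{ce}\|G_{eb}G'_{ba}G_{ac}\|_2^2$$

and a symmetric term. We bound this in two ways. Estimating only $G'_{ba}$ in Hilbert–Schmidt norm gives

$$\preceq_1n^{-3}\cdot nB_s\cdot\frac{B_s^2}{r_s^2}\cdot\frac{B_s}{r_s^2\tau_s}=\frac{\delta_s^2B_s^2}{\tau_s}.$$

Estimating both $G'_{ba}$ and the long factor by (5.1) gives

$$\preceq_1n^{-3}(nB_s\omega)^2\frac{B_s}{r_s^2\tau_s}=\frac{\delta_sB_s^2\omega^2}{\tau_s}.$$

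The minimum of the two bounds is $(\Lambda_s)_{ab}^2/\tau_s$. ∎

Apply Lemma 5.2 to the second formula in (3.11). For the martingale, use Minkowski's inequality on the quadratic variation and then Lemma 3.1. Since $\int_0^tds/\tau_s\lesssim\log n$, we obtain, with very high probability,

$$|(D_t)_{ab}|\preceq_2\sup_{s\le t}\big(|U_s|\Lambda_s|U_s|\big)_{ab}.\tag{5.4}$$

The entries of $\Lambda_s$ are at most $\delta_sB_s$, and its row and column sums are $\preceq_0\delta_s/\tau_s$. By (3.12) and (3.4),

$$\big(|U_s|\Lambda_s|U_s|\big)_{ab}\preceq_0\delta_sB_s+\tau_sB_t\cdot\frac{\delta_s}{\tau_s}\cdot\frac{\tau_s}{\tau_t}\preceq_0\delta_tB_t.$$

For large $C_3$, this proves the third bound of the claim when $\omega_t(a-b)\ge\Gamma^{C_3}\delta_t$.

In the opposite case, (3.5) gives $|a-b|\sqrt{\tau_t}\gtrsim n^{\varepsilon/(2p)}$. Consider the sum

$$\sum_{c,e}|U_s|_{ac}(\Lambda_s)_{ce}|U_s|_{eb}.$$

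By (3.12), the terms with $|a-c|\ge|a-b|/3$ or $|e-b|\ge|a-b|/3$ are smaller than every power of $n$. In the remaining terms $|c-e|\ge|a-b|/3$, so

$$\omega_s(c-e)\lesssim(\tau_t/\tau_s)^{p/2}\omega_t(a-b).$$

For $p\ge4$, this factor compensates the two row sums $\tau_s/\tau_t$. Thus (5.4) gives

$$|(D_t)_{ab}|\preceq_2\sqrt{\delta_t}\,B_t\,\omega_t(a-b).$$

By (3.5), this is the required improvement. The claim, and with it Theorem 4.3, is proved. ∎

## 6 Computation of the Variance

### 6.1 Proof of Proposition 4.2 for the variance

The identity $\operatorname{Im}a\operatorname{Im}b=\frac12\operatorname{Re}(a\bar b-ab)$ gives

$$c_k=\int\Big(\frac1\pi\int f'(x)\operatorname{Im}\prod_{j=1}^k\frac1{\lambda_j-w_x}\,dx\Big)^2\nu^{\otimes k}(d\lambda)\ge0.$$

Let $z,z'$ lie in the support of $\tilde f$, with imaginary parts $\eta_0y$ and $\eta_0y'$. By (3.3) and the Cauchy–Schwarz inequality, $|q|\le e^{-c\tau(|y|+|y'|)}$. The Cauchy estimate then gives

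$$|\partial_z\partial_{z'}q^k|\lesssim\frac{e^{-ck\tau(|y|+|y'|)}}{\eta_0^2|yy'|}.\tag{6.1}$$

Let $\phi$ be analytic off the real axis, with continuous boundary values. Integration by parts in $\operatorname{Re}z$ and Stokes' theorem give

$$\frac1\pi\int_{\mathbb C}\bar\partial\tilde f\,\phi'\,d^2z=-\frac1{2\pi i}\int f'(x)\big(\phi(x+i0)-\phi(x-i0)\big)dx.\tag{6.2}$$

Applying this in both variables, we find

$$c_k=\frac1{\pi^2}\iint_{\mathbb C^2}\bar\partial\tilde f(z)\,\bar\partial\tilde f(z')\,\partial_z\partial_{z'}q^k\,d^2z\,d^2z'.$$

Since $|\bar\partial\tilde f|\lesssim|y|^p/\eta_0$, (6.1) yields

$$c_k\lesssim\min\{1,(k\tau)^{-2}\}.\tag{6.3}$$

The region where $|y|$ or $|y'|$ is below $n^{-\theta}$ contributes $O(n^{-\theta p}\min\{1,(k\tau)^{-2}\})$ to $c_k$. As $\operatorname{Tr}S^k\le L^d$, the series converges and $\widetilde V-V(f)$ is negligible. ∎

### 6.2 Proof of Theorem 2.4 (i) and (ii)

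The eigenvalues of $S$ are $1-2\mathfrak d\sum_{i=1}^d(1-\cos(2\pi j_i/L))\in[0,1]$, with $j\in\mathbb T$. Consequently

$$\frac{\operatorname{Tr}S^k}{\mathcal N}\lesssim1+(k\tau)^{-d/2},\qquad\frac{\operatorname{Tr}S^k}{\mathcal N}\to J_u(t)^d\quad\text{if }k\tau\to t>0.\tag{6.4}$$

On the boundary values we have $|q|\le1$. By (3.2) and Lemma 3.2, it follows that $\operatorname{Re}\mu_\pm\ge0$, and that $c_k\to Q_t(g)$ when $k\tau\to t$. In particular $Q_t(g)\ge0$.

For $k\le1/\tau$, view the integrand of $c_k$ as a mixed second difference. With $\xi^{(n)}_x=\xi^{(n)}(x+i0)$, this gives

$$c_k=\frac{r^2}{\pi^2}\iint g'(x)g'(y)\operatorname{Im}\xi_x^{(n)}\operatorname{Im}\xi^{(n)}_y\ \operatorname{Av}\big[\partial_w\partial_{w'}q^k\big]\,dx\,dy.\tag{6.5}$$

The average is taken over the two vertical segments joining the boundary values of $w$ and $w'$ to their conjugates. On these segments

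$$q=1+O(\tau),\qquad\partial_wq,\ \partial_{w'}q=\varphi+O(r),\qquad\partial_w\partial_{w'}q=\psi+O(r).$$

Using (2.1), we obtain

$$\partial_w\partial_{w'}q^k=k\big(\psi+(k-1)\varphi^2\big)\big(1+O(k\tau+r)\big).\tag{6.6}$$

Thus $c_k\lesssim kr^2+(k\tau)^2$. In particular, $c_k\lesssim k\tau$ always, and $c_k\lesssim(k\tau)^2$ at a regular edge.

*Proof of (i).* The series $V(f)/\mathcal N$ is a Riemann sum in $t=k\tau$ against $dt/t$. For $t\le1$, its terms are $O(t^{1/2})$ in each of the cases considered, by (6.4) and the last bounds. For $t\ge1$ they are $O(t^{-2})$ by (6.3). Dominated convergence gives the limit.

To obtain the kernels in $d=1$, insert a factor $e^{-\epsilon t}$. For $\operatorname{Re}a,\operatorname{Re}b>0$,

$$\int_0^\infty(e^{-tb}-e^{-ta})\frac{dt}t=\log\frac ab,\qquad\int_0^\infty\frac{e^{-tb}-e^{-ta}}{\sqrt{4\pi t}}\frac{dt}t=\sqrt a-\sqrt b.$$

For $0<u<\infty$, sum the first identity over $j$ using the product formula for $\sinh$. Then let $\epsilon\to0$. This is allowed because $\operatorname{Re}\mu_\pm\ge0$ and $|x-y|\lesssim|\mu_\pm|\lesssim1$.

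For positivity, note that

$$\mathcal K_0(x,y)=\log\frac{|\xi_x-\bar\xi_y|}{|\xi_x-\xi_y|}$$

is the Green function of the upper half-plane, and that $x\mapsto\xi_x$ is injective. Hence $\operatorname{Var}_{1,0}(g)>0$ unless $g'$ vanishes on $\{\operatorname{Im}\xi_x>0\}$. Since $Q_t\ge0$ and $J_u>0$, the same holds for $\operatorname{Var}_{d,u}(g)$.

*Proof of (ii).* Here $L\gtrsim\ell$. Therefore $\mathcal N\asymp L^d\tau^{d/2}$, and $(S^k)_{00}\asymp k^{-d/2}$ for $k\le1/\tau$. In a cusp-like window $k\varphi^2\lesssim1$ in this range, while at a regular edge $|\varphi|\asymp1$. This gives the stated order of $\chi$. Together with (2.1), it also gives $\mathcal N=o(L^dr^2\chi)$.

Fix $\epsilon>0$. The terms with $k>\epsilon/\tau$ contribute $O_\epsilon(\mathcal N)$ to both $V(f)$ and $L^dr^2\chi$. For $k\le\epsilon/\tau$, formulas (6.5) and (6.6) and Lemma 3.2 give, uniformly in $k$,

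$$\frac{c_k}k=r^2\big(\psi+(k-1)\varphi^2\big)\Big[\Big(\frac1\pi\int g'(x)\operatorname{Im}\xi_x\,dx\Big)^2+O(\epsilon)+o(1)\Big].$$

Multiply by $\operatorname{Tr}S^k=L^d(S^k)_{00}$ and sum. Then let $n\to\infty$ and $\epsilon\to0$. ∎

## 7 Computation of the Bias

By the symmetry of $q$,

$$\partial_z\mathcal L|_{z'=z}=\frac12\sum_{k\ge1}\frac{\operatorname{Tr}S^k}k\,\frac d{dz}\,q\big(w(z),w(z)\big)^k.$$

Apply (6.2) to $\phi=\frac12q(w(z),w(z))^k$. Its right-hand side is $b_k$. As in (6.1), we have $|\phi'|\lesssim(\eta_0|y|)^{-1}e^{-ck\tau|y|}$. It follows that $|b_k|\lesssim\min\{1,(k\tau)^{-2}\}$, and that the strip $|y|<n^{-\theta}$ contributes negligibly to the series. This completes the proof of Proposition 4.2.

By (3.2), $q(w_x,w_x)=1+O(\tau)$ for $x\in\operatorname{supp}f$, so $|b_k|\lesssim k\tau$. Lemma 3.2 shows that

$$b_k\to-\frac1{2\pi}\int g'(x)\operatorname{Im}e^{-tP'(\xi_x)}\,dx\qquad\text{if }k\tau\to t.$$

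For $d=1$, (6.4) and dominated convergence prove Theorem 2.4 (iii). ∎
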